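\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}

\title{$\F_q((X))$ is decidable as a functor on commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11U05 (primary), 03C60, 12L05, 12J10, 14L10 (secondary)}

\begin{document}

\begin{abstract}
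Let $K$ be the henselization of $\F_q(X)$. We study the many-sorted structure formed by the groups $G(\F_q((X)))$, where $G$ runs through all commutative algebraic groups over $K$. It carries all algebraic homomorphisms, all compact open subsets, and the valuation from the multiplicative group to the ordered group $\Z$. We show that its theory is decidable and model complete, that $K$ yields its prime model, and that it follows from the axioms which Kuhlmann proposed for the field. The module over the ring of additive polynomials, proved decidable by Onay, is the single sort $\Ga$. Adding the jets of any smooth connected non-commutative group gives back the whole field, whose decidability remains open.
\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$ and put $M=\F_q((X))$. We know neither an algorithm deciding the first-order theory of this field nor a complete list of axioms for it. For $\mathbb{Q}_p$ both were found by Ax and Kochen \cite{AK} and by Ershov \cite{Er}. Kuhlmann \cite{Ku} showed that their axioms, once transcribed to characteristic $p$, miss certain properties of additive polynomials. He suggested adding the optimal approximation property for the images of these polynomials, which he and van den Dries proved for $M$ in \cite{DK}. Whether the resulting theory is complete is unknown.

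Two kinds of fragments have been studied. The first is existential. Anscombe and Fehm \cite{AF16} decided the existential theory of $M$ without parameters. With a constant for $X$, decidability was deduced from forms of resolution of singularities in \cite{DS,ADF}, and proved unconditionally for sentences with three quantifiers in \cite{AF26}.

The second kind allows any alternation of quantifiers but restricts the operations. Rohwer \cite{Ro} proved that $M$, as a module over the additive polynomials with a predicate for $\F_q[[X]]$, is model complete. Onay \cite{On} proved that this module is decidable, with coefficients in the henselization $K$ of $\F_q(X)$, and that $K$ is its prime model. He also gave a recursively enumerable theory, true in $M$, whose completions are all model complete. For related work on rings of rational functions, see \cite{CKP}.

Additive polynomials are the endomorphisms of the algebraic group $\Ga$. Here we extend Onay's theorem from $\Ga$ to all commutative algebraic groups at once, and we show that Kuhlmann's axioms are complete for this part of the theory of $M$.

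\subsection*{Main results}
The structure $\cM$ has a sort $G(M)$ for every commutative group scheme $G$ of finite type over $K$. Its language $L$ contains the group operations, a function for every homomorphism over $K$, a constant for every $K$-point, and a predicate for every compact open subset of $G(M)$. There is one further sort, the ordered group $\Z$, with the valuation $v\colon\Gm(M)\to\Z$. Every model $N$ of the theory $T$ recalled below gives an $L$-structure $\cN$ in the same way. In particular $K$ gives a structure $\cK$. We prove the following.

\begin{enumerate}
\item For every $N\models T$ we have $\cK\preceq\cN$. Thus $T$ decides every $L$-sentence (Theorem~\ref{thm:main}).
\item The theory of $\cM$ is model complete, and $\cK$ is its prime model (Theorem~\ref{thm:main}).
\item The theory of $\cM$ is decidable (Theorem~\ref{thm:decidable}).
\item If $G$ is any smooth connected non-commutative group over $K$, then adding to $\cM$ a suitable group of jets of $G$ makes the multiplication of $M$ definable (Proposition~\ref{prop:noncomm}).
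\end{enumerate}

The first two results also hold over larger fields of coefficients, including $M$ itself. Besides the module of \cite{On}, the structure $\cM$ contains the Witt vector groups with Frobenius and Verschiebung, and the points of all tori and abelian varieties with their isogenies. It also contains the extensions and the inseparable Weil restrictions of these groups.

We do not settle the decidability of the field $M$. The inclusion of $\Gm(M)$ in $\Ga(M)$ is not in $L$, and $L$ has no symbol comparing the valuations of two additive variables. Result (4) says that, among classes of algebraic groups closed under subgroups and Weil restriction along finite algebras, going past the commutative case amounts to solving the full problem.

\subsection*{The problem and the strategy}
Let $T$ be the theory of the valued field extensions $(N,v)$ of $K$ with the following properties.
\begin{itemize}
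\item[(T1)] $N$ is henselian with residue field $\F_q$.
\item[(T2)] $vN$ is a $\Z$-group with least positive element $1=v(X)$.
\item[(T3)] For every additive polynomial $f\in K[x_1,\dots,x_n]$ and every $a\in N$, the set $\{v(a-f(x)) : x\in N^n\}$ has a maximum in $vN\cup\{\infty\}$.
\end{itemize}
These axioms are part of the system suggested by Kuhlmann.

Two examples show the phenomena to be controlled. The image of $x\mapsto x^p-x$ is an open subgroup of $M$, and $\sum_{0<i<p}X^iM^p$ is a complement to it up to bounded sets. This is a \emph{pseudo-complement} in the sense of \cite{On}. For the second example write $x=\sum_{i<p}X^i\lambda_i(x)^p$. The logarithmic derivative
\[
M^\times\to M,\qquad x\mapsto \frac{X}{x}\frac{dx}{dX}=\frac{\sum_i iX^i\lambda_i(x)^p}{\sum_i X^i\lambda_i(x)^p},
\]
is an algebraic homomorphism in the coordinates $\lambda_i(x)$. So it is definable in $\cM$, and the multiplicative and additive sorts cannot be studied separately. By a theorem of Cartier its image is given by the equation $\lambda_0(y)=y$.

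As in \cite{Ro,On}, we use $\lambda$-functions near $0$ and pseudo-complements near infinity. Unlike \cite{On}, we do not compute the Baur--Monk invariants. In a saturated model $N$ of $T$ each group $G(N)$ has three layers: the infinitesimal points, the group $G(M)$, and the points modulo bounded ones. We show that every invariant is the product of three factors, one for each layer. We also show that the triviality of the two outer factors does not depend on $N$. This gives (1), and (3) then follows from G\"odel's completeness theorem. The main geometric input is a compactification theorem of Bosch, L\"utkebohmert and Raynaud.

Section~2 collects the facts we need. Section~3 introduces the layers and treats images near $0$. Section~4 treats them near infinity, and Section~5 contains the proofs of the main results.

\section{Preliminaries}

Except in Theorem~\ref{thm:decidable}, $K$ may be any subfield of $M$ containing $\F_q(X)$ such that $M/K$ is separable and $K$ is algebraically closed in $M$. The henselization of $\F_q(X)$ is such a field, and so is $M$. Any such $K$ is henselian and dense in $M$. Moreover $X$ is a $p$-basis of $K$, that is, $K=\bigoplus_{i<p}X^iK^p$. The theory $T$ is written with constants for $K$ and includes the diagram of $(K,v)$. By a \emph{model} we mean a model of $T$, and by \emph{saturated} we mean $\aleph_1$-saturated.

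\begin{fact}\label{fact:dense}
If $Y$ is a $K$-scheme of finite type, then $Y(K)$ is dense in $Y(M)$.
\end{fact}

\begin{proof}
Let $y\in Y(M)$, and replace $Y$ by the reduced closure of the image of $y$. As $M/K$ is separable, $Y$ is smooth at $y$. So near $y$ there is an \'etale map to an affine space, and it is a local homeomorphism on $M$-points. The $K$-points of affine space are dense. An $M$-point above one of them is algebraic over $K$, hence is a $K$-point.
\end{proof}

\begin{lemma}
The fields $M$ and $K$ are models. In every model $N$ the element $X$ is a $p$-basis, so $N/K$ is separable.
\end{lemma}

\begin{proof}
For $M$, (T3) is the main theorem of \cite{DK}. It passes to $K$ by density if the maximum is finite, and by Fact~\ref{fact:dense} if it is $\infty$.

Let $f=\sum_{i<p}X^ix_i^p$. Its summands have distinct valuations modulo $p$, so $f$ is injective. By (T1) and (T2), every $d\in N^\times$ satisfies $v(d-X^iz^p)>v(d)$ for some $i<p$ and $z\in N$. So the maximum in (T3) is always $\infty$, and $f$ is surjective.
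\end{proof}

\subsection{Commutative algebraic groups}
Until the last subsection, a \emph{group} is a commutative group scheme of finite type over $K$. Groups form an abelian category. We write them additively, except for $\Gm$. A group is \emph{split} if it has a finite filtration with quotients $\Ga$ or $\Gm$.

\begin{fact}\label{fact:groups}
Let $G$ be a group.
\begin{enumerate}
\item $G$ has a largest smooth subgroup $G^\natural$, and $G^\natural(F)=G(F)$ for every separable field extension $F/K$ \cite[Lemma C.4.1]{CGP}.
\item Quotients and extensions of split groups are split. Hence $G$ has a largest split subgroup $G_s$, and $(G/G_s)_s=0$. A split group is the product of some $\Gm^r$ and a split unipotent group \cite[\S15]{Bo}. A split group killed by $p$ is isomorphic to some $\Ga^n$ \cite[Appendix B]{CGP}.
\item If $Z\subseteq G$ is a smooth subgroup, then $G\to G/Z$ is smooth, hence open on $M$-points. If $Z$ is split, this map is surjective on the points of every local $K$-algebra, because torsors under $\Ga$ and $\Gm$ over a local ring are trivial.
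\end{enumerate}
\end{fact}

\begin{fact}\label{fact:BLR}
If $G$ is smooth and $G_s=0$, then $G$ is an open subscheme of a proper $K$-scheme $\overline G$ with $\overline G(K)=G(K)$.
\end{fact}

\begin{proof}
For connected $G$ this is \cite[10.2, Theorem 7]{BLR}. In general there is a finite subgroup $F$ with $G=G^0+F$ \cite[Theorem 1.1]{Br}. By a theorem of Raynaud, $F$ embeds in an abelian variety $A$ \cite[3.1.1]{BBM}. The quotient $G'$ of $G\times A$ by the antidiagonal copy of $F$ is smooth and connected. It contains $G$, with quotient $A/F$, so $G'_s=0$. Take the closure of $G$ in $\overline{G'}$.
\end{proof}

\subsection{Baur--Monk elimination}
An \emph{abelian structure} is a many-sorted structure whose sorts are abelian groups, whose functions are homomorphisms and whose predicates are subgroups. A \emph{positive primitive} (p.p.) formula is an existentially quantified conjunction of atomic formulas; it defines a subgroup. The \emph{invariants} of the structure are the indices $[\phi:\phi\wedge\psi]\in\mathbb N\cup\{\infty\}$, for p.p.\ formulas $\phi,\psi$ in one variable. The following is proved in \cite[A.1]{Ho}, and the number of sorts plays no role in the proof.

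\begin{fact}[Baur--Monk]\label{fact:BM}
Every formula is equivalent to a Boolean combination of p.p.\ formulas, and this combination depends only on the invariants of the abelian structure. In particular, an embedding between structures with the same invariants is elementary as soon as it reflects p.p.\ formulas.
\end{fact}

\section{The standard part map and the filtration}

Let $N$ be a model with valuation ring $\cO_N$, and put
\[
B=\cO_N[1/X],\qquad \fm=\bigcap_n X^n\cO_N .
\]
Then $B$ is a valuation ring containing $K$, with maximal ideal $\fm$. It is henselian, being a coarsening of $\cO_N$. The isomorphisms $\cO_N/X^n\cO_N\cong\F_q[X]/(X^n)$ give a homomorphism of $K$-algebras $\st\colon B\to M$ with kernel $\fm$. If $N$ is saturated, then $\st$ is surjective, $\fm\neq0$ and $B\neq N$.

\begin{nota}
Let $G$ be a group. The points in $G(B)\subseteq G(N)$ are called \emph{bounded}. We write $\mu G$ for the kernel of $\st\colon G(B)\to G(M)$, so that we have a filtration
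\begin{equation}\label{eq:filtration}
\mu G\subseteq G(B)\subseteq G(N)
\end{equation}
which is respected by homomorphisms.
\end{nota}

If $H\subseteq G$ is a subgroup, then $H(N)\cap G(B)=H(B)$ and $H(N)\cap\mu G=\mu H$. In particular $G$ and $G^\natural$ have the same filtration.

\begin{lemma}\label{lem:hensel}
Let $N$ be saturated and let $G$ be a group.
\begin{enumerate}
\item The map $\st\colon G(B)\to G(M)$ is surjective.
\item A smooth homomorphism $H\to G$ maps $\mu H$ onto $\mu G$.
\item If $G$ is smooth, then $\mu G=0$ if and only if $\dim G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B$ is henselian with residue field $M$, every $M$-point of a smooth $B$-scheme lifts to a $B$-point. Apply this to $G^\natural$ for (1), and to the fibre over a point of $\mu G$ for (2). For (3), \'etale coordinates at $0$ identify the set $\mu G$ with $\fm^{\dim G}$.
\end{proof}

\subsection*{The languages $L$ and $L_0$}
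For a compact open set $C\subseteq G(M)$ put $C(N)=\st^{-1}(C)\subseteq G(B)$. The set $C$ is a finite union of sets, each cut out in an affine chart of $G$ by a polydisc with centre in $K^n$ and integer radius. The same charts and polydiscs define $C(N)$ in $N$.

\begin{defn}
The $L_0$-structure of a model $N$ has the abelian groups $G(N)$ and $\Gamma=vN$ as sorts. Its functions are the homomorphisms of groups and $v\colon\Gm(N)\to\Gamma$. Its predicates are the $C(N)$ for the compact open \emph{subgroups} $C$. The language $L_0(K)$ adds constants for all $K$-points. The language $L$ adds to this the order of $\Gamma$ and the predicates for all compact open subsets. We denote the resulting $L$-structure by $\cN$.
\end{defn}

The $L_0$-reduct of $\cN$ is an abelian structure. The structure $\cN$ is interpreted in $(N,v)$ by formulas which do not depend on $N$, and $\cK$ is a substructure of it. The compact open subgroups of $G(M)$ form a basis of neighbourhoods of $0$. So by Fact~\ref{fact:dense} every compact open subset is a finite union of translates of such subgroups by $K$-points. Its predicate is therefore definable without quantifiers in $L_0(K)$, by the same formula in every $\cN$.

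\subsection{Quantifier elimination near $0$}
We use the geometric form of the $\lambda$-functions, as in \cite{BD}. For a $K$-algebra $A$ let $A_{[n]}=A\otimes_KK^{1/p^n}$, regarded as a $K$-algebra through $a\mapsto1\otimes a^{1/p^n}$. The $p^n$-th power gives a map of $K$-algebras
\[
A_{[n]}\to A,\qquad \sum_{l<p^n}a_l\otimes X^{l/p^n}\mapsto\sum_{l<p^n}X^la_l^{p^n}.
\]
It is bijective if $A$ is a field with $p$-basis $X$.

The functor $A\mapsto G(A_{[n]})$ is a Weil restriction. So it is represented by a group $G_{[n]}$, which is smooth if $G$ is \cite[7.6]{BLR}. We obtain a homomorphism $b\colon G_{[n]}\to G$, functorial in $G$, which is bijective on the points of every field extension of $K$ with $p$-basis $X$. Over an affine chart of $G$, the coordinates of $b^{-1}(x)$ are the $n$-fold iterated $\lambda$-functions of the coordinates of $x$.

\begin{theorem}\label{thm:near0}
Let $u\colon H\to G$ be a homomorphism with $H$ smooth. Put $H'=H/(\ker u)^\natural$ and let $u'\colon H'\to G$ be the induced map. There are $n$ and a smooth subgroup $D\subseteq G_{[n]}$ such that, for every model $N$, the map $u'$ is injective on $H'(N)$ and
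\[
u'(H'(N))=b(D(N)).
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be the separable closure of $N$. It has $p$-basis $X$ and is separable over $K$. Since $H\to H'$ is smooth and surjective, it is surjective on $\Omega$-points. Since $(\ker u)(\Omega)=(\ker u)^\natural(\Omega)$, the map $u'$ is injective on $H'(\Omega)$.

The theory of separably closed fields with $p$-basis $X$ eliminates quantifiers in the language of rings with $X$ and $\lambda_0,\dots,\lambda_{p-1}$ \cite{De}. The field $K$ is closed under the $\lambda_i$. Hence, for large $n$, a given term over $K$ is a polynomial over $K$ in the $n$-fold iterated $\lambda$-functions of its variables. We apply this in the finitely many affine charts of $G$. We obtain $n$ and a constructible set $Y\subseteq G_{[n]}$, both independent of $N$, such that
\[
Y(\Omega)=b^{-1}\bigl(u'(H'(\Omega))\bigr)=u'_{[n]}\bigl(H'_{[n]}(\Omega)\bigr).
\]

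Let $D$ be the image of $u'_{[n]}$. Both $H'_{[n]}$ and $D$ are smooth, so their $\Omega$-points are Zariski dense. Thus $Y(\Omega)$ is a Zariski dense subgroup of $D(\Omega)$, and $Y$ contains a dense open subset $W$ of $D$. For $d\in D(\Omega)$, the nonempty open set $W_\Omega\cap(d-W_\Omega)$ has an $\Omega$-point. So $d\in Y(\Omega)+Y(\Omega)=Y(\Omega)$.

This proves that $u'(H'(\Omega))=b(D(\Omega))$. Both maps are injective, so we may take the fixed points of $\operatorname{Gal}(\Omega/N)$.
\end{proof}

\section{Pseudo-complements}

In this section $N$ is a saturated model. We first show that only split groups contribute to the top layer of \eqref{eq:filtration}.

\begin{lemma}\label{lem:split}
For every group $G$, the group $(G/G_s)(M)$ is compact and $G(N)=G_s(N)+G(B)$.
\end{lemma}

\begin{proof}
Let $Q=(G/G_s)^\natural$ and take $\overline Q$ from Fact~\ref{fact:BLR}. The boundary $\overline Q\setminus Q$ has no $K$-point, so it has no $M$-point by Fact~\ref{fact:dense}. Hence $Q(M)=\overline Q(M)$ is compact.

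By properness, an $N$-point of $Q$ extends to a $B$-point of $\overline Q$. Its reduction is an $M$-point and so lies in $Q$. As $B$ is local, the $B$-point lies in $Q$. Thus $(G/G_s)(N)=(G/G_s)(B)$, and these points lift to $G(B)$ by Fact~\ref{fact:groups}(3).
\end{proof}

The next lemma is the normal form of van den Dries and Kuhlmann \cite{DK}. We give the proof because we need to keep track of the substitution.

\begin{lemma}\label{lem:normal}
Let $f\colon\Ga^n\to\Ga$ be a homomorphism. There is a homomorphism $\theta\colon\Ga^m\to\Ga^n$, surjective on the points of every model, such that
\[
f(\theta(z))=g_1(z_1)+\dots+g_r(z_r)\qquad(0\le r\le m),
\]
where the $g_i$ are additive polynomials of the same degree $p^e$ whose leading coefficients have pairwise incongruent valuations modulo $p^e$.
\end{lemma}

\begin{proof}
If $f=0$, take $r=e=0$. Otherwise write $f=\sum_if_i(x_i)$, and leave aside the variables with $f_i=0$. Let $a_ix_i^{p^{e_i}}$ be the leading term of $f_i$.

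Suppose that $\sum_ia_it_i^{p^{e_i}}=0$ for a nonzero tuple $t$ over $K$. Among the indices with $t_j\ne0$ choose one with $e_j$ maximal. Substitute $t_jx_j$ for $x_j$, and $x_i+t_ix_j^{p^{e_j-e_i}}$ for the other $x_i$ with $t_i\neq0$. This automorphism lowers the degree of $f_j$ and does not change the other $f_i$. So we may assume that there is no such $t$.

Put $e=\max e_i$ and substitute $\sum_{l<p^{e-e_i}}X^lz_{il}^{p^{e-e_i}}$ for $x_i$. This is bijective on the points of every model, including $K$. Now every summand has degree $p^e$, and the leading coefficients are linearly independent over $K^{p^e}$.

Expand these coefficients in the basis $(X^l)_{l<p^e}$ of $K$ over $K^{p^e}$. Take the first coefficient, and let $l$ be its valuation modulo $p^e$. Its $l$-th coordinate is nonzero, so we can use it to clear the $l$-th coordinate of all the others. No nonzero combination of these others then has valuation congruent to $l$. Continuing with them, we obtain incongruent valuations. These operations are induced by an invertible $K$-linear change of variables.
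\end{proof}

\begin{lemma}\label{lem:Ga}
Let $u\colon H\to\Ga$ be a homomorphism. There are $s\ge0$ and a homomorphism $c\colon\Ga^s\to\Ga$, independent of $N$, with the following properties.
\begin{enumerate}
\item $c$ induces an isomorphism $(N/B)^s\to N/(u(H(N))+B)$.
\item $u^{-1}(B)=(\ker u)(N)+H(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} we may assume that $H$ is split. By Fact~\ref{fact:groups}, $pH$ is split, $H/pH\cong\Ga^n$, and the quotient map $\pi$ is surjective on $N$-points and on $B$-points. Write $u=f\pi$ and apply Lemma~\ref{lem:normal} to $f$. Then $u(H(N))=\sum_ig_i(N)$.

Let $I\subseteq\{0,\dots,p^e-1\}$ be the set of residues which are not valuations of leading coefficients of the $g_i$. Put $s=|I|$ and
\[
c(w)=\sum_{l\in I}X^lw_l^{p^e},\qquad F(z,w)=\sum_{i\le r}g_i(z_i)+c(w).
\]
We claim that $F$ induces a bijection $(N/B)^{p^e}\to N/B$.

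Let $g$ be one of the $p^e$ summands of $F$, with leading coefficient $a$. If $t\in N\setminus B$, then $v(t)$ is less than every integer. So $at^{p^e}$ has smaller valuation than the other terms of $g(t)$, and $g(t)\notin B$. The valuations obtained from different summands are incongruent modulo $p^e$. This proves injectivity.

For surjectivity let $x\in N$, and use (T3) to choose $d\in x-F(N^{p^e})$ of maximal valuation. Suppose that $d\notin B$. By (T2), the leading coefficient $a$ of some summand $g$ has $v(a)\equiv v(d)$ modulo $p^e$. As the residue field is perfect, there is $t$ with $v(d-at^{p^e})>v(d)$. Then $t\notin B$, so $v(d-g(t))>v(d)$, a contradiction. This proves the claim, and (1) follows.

For (2), let $u(y)\in B$ and write $\pi(y)=\theta(z)$. By the claim, $z_1,\dots,z_r\in B$. Lift the bounded point $\theta(z_1,\dots,z_r,0,\dots,0)$ to $y'\in H(B)$. Then $u(y-y')=0$. The other inclusion is clear.
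\end{proof}

\begin{lemma}\label{lem:Gm}
Let $u\colon H\to\Gm$ be a homomorphism. Then $u(H(N))B^\times$ equals $B^\times$ if $u$ is trivial on $H_s$, and $N^\times$ otherwise. Moreover $u^{-1}(B^\times)=(\ker u)(N)+H(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} we may assume that $H=\Gm^r\times U$ with $U$ unipotent. Then $u$ is trivial on $U$. After an automorphism of $\Gm^r$, it is either trivial or given by $x\mapsto x_1^k$ with $k\ge1$. Both assertions follow because $N^\times/B^\times=vN/\Z$ is divisible and torsion-free.
\end{proof}

\begin{theorem}\label{thm:proper}
For every homomorphism $u\colon H\to G$ we have
\[
u^{-1}(G(B))=(\ker u)(N)+H(B).
\]
\end{theorem}

\begin{proof}
We use induction on $\dim G_s$. If $G_s=0$, then $u$ kills $H_s$, and Lemma~\ref{lem:split} applies. Otherwise choose $G_1\subseteq G_s$ isomorphic to $\Ga$ or $\Gm$, and put $H_1=u^{-1}(G_1)$.

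Let $u(y)$ be bounded. By induction, applied to $H\to G/G_1$, we may subtract a bounded point from $y$ and assume that $y\in H_1(N)$. Then $u(y)\in G_1(N)\cap G(B)=G_1(B)$. We conclude by Lemma~\ref{lem:Ga} or Lemma~\ref{lem:Gm}, applied to $H_1\to G_1$.
\end{proof}

\begin{theorem}\label{thm:independent}
Let $u\colon H\to G$ be a homomorphism. Each of the following conditions holds either in all saturated models or in none:
\begin{enumerate}
\item[(a)] $u(\mu H)=\mu G$;
\item[(b)] $u(H(N))+G(B)=G(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $H$ and $G$ are smooth. Take $H'$, $u'$, $n$ and $D$ from Theorem~\ref{thm:near0}. If a homomorphism $f\colon P\to Q$ is injective on $N$-points and on $M$-points, then $f^{-1}(\mu Q)=\mu P$. Indeed, if $f(y)\in\mu Q$, then $y$ is bounded by Theorem~\ref{thm:proper}, and $f(\st y)=0$ gives $\st y=0$. This applies to $u'$ and to $b$. With Lemma~\ref{lem:hensel}(2) we obtain
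\[
u(\mu H)=u'(\mu H')=u'(H'(N))\cap\mu G=b(\mu D),\qquad \mu G=b(\mu G_{[n]}).
\]
So (a) says that $\mu D=\mu G_{[n]}$. By Lemma~\ref{lem:hensel}(2) and (3), this means that $\dim(G_{[n]}/D)=0$, a condition independent of $N$.

(b) Since $B\ne N$, Lemmas~\ref{lem:Ga} and~\ref{lem:Gm} settle the cases $G=\Ga$ and $G=\Gm$. In general choose a filtration $0=G_0\subset\dots\subset G_k=G_s$ with quotients $\Ga$ or $\Gm$. Put $H_i=u^{-1}(G_i)$ and let $u_i\colon H_i\to G_i/G_{i-1}$ be the induced map. It suffices to show that (b) holds for $u$ if and only if it holds for all the $u_i$.

Suppose that it holds for the $u_i$. Bounded points of $G_i/G_{i-1}$ lift to $G_i(B)$, so
\[
G_i(N)\subseteq u(H(N))+G(B)+G_{i-1}(N).
\]
Together with Lemma~\ref{lem:split}, this gives (b) for $u$.

Conversely, suppose that (b) holds for $u$. Lift a given point of $(G_i/G_{i-1})(N)$ to $x\in G_i(N)$, and choose $y$ with $x-u(y)$ bounded. The image of $u(y)$ in $G/G_i$ is then bounded. By Theorem~\ref{thm:proper} we may change $y$ by a bounded point so that $y\in H_i(N)$. Now $x-u(y)\in G_i(B)$, which proves (b) for $u_i$.
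\end{proof}

\section{Decidability and model completeness of $\F_q((X))$}

We begin with the language $L_0$. In a p.p.\ formula, a variable of sort $\Gamma$ can be replaced by $v(x)$ with $x$ of sort $\Gm$. An equation in $\Gamma$ then becomes membership in the compact open subgroup $\cO^\times$ of units. Since $v$ is surjective, we may disregard the sort $\Gamma$ in the proofs of Proposition~\ref{prop:L0} and Theorem~\ref{thm:universal}.

In the other sorts, tuples are points of products, terms are homomorphisms, and equations define algebraic subgroups. So every p.p.\ formula is equivalent, in all models, to one of the form
\begin{equation}\label{eq:pp}
\psi(x):\quad \exists y\in H\ \bigl(x=u(y)\wedge f(y)\in C\bigr),
\end{equation}
where $u\colon H\to G$ and $f\colon H\to G'$ are homomorphisms and $C\subseteq G'(M)$ is a compact open subgroup.

\begin{lemma}\label{lem:layers}
Let $N$ be saturated and let $\psi$ be as in \eqref{eq:pp}. Then
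\begin{enumerate}
\item $\psi(N)\cap\mu G=u(\mu H)$;
\item $\st(\psi(N)\cap G(B))=\psi(M)$;
\item $\psi(N)+G(B)=u((\ker f)(N))+G(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V(N)=f^{-1}(C(N))$. This group contains $\mu H$ and $(\ker f)(N)$. By Theorem~\ref{thm:proper} it is contained in $(\ker f)(N)+H(B)$. This gives (3).

Let $y\in V(N)$ with $u(y)$ bounded. By Theorem~\ref{thm:proper}, applied to $(u,f)$, we can make $y$ bounded without changing $u(y)$ or $f(y)$. Since $V(N)\cap H(B)=\st^{-1}(V(M))$ and $\st$ is surjective, (2) follows.

If moreover $u(y)\in\mu G$, then $\st y\in(\ker u)(M)$ lifts to some $y'\in(\ker u)(B)$. Then $y-y'\in\mu H$ and $u(y)=u(y-y')$. This gives (1).
\end{proof}

\begin{prop}\label{prop:L0}
For every model $N$, the inclusion $\cK\subseteq\cN$ is elementary for $L_0$.
\end{prop}

\begin{proof}
We may assume that $N$ is saturated. We first show that $\cN$ has the same invariants as $\cM$. Consider an index $[\phi:\phi\wedge\psi]$. After pulling back along the homomorphism in the form \eqref{eq:pp} of $\phi$, we may assume that $\phi$ is $f_0(x)\in C_0$, with $x$ of sort $G$. Replace $\psi$ by $\phi\wedge\psi$, and write it as in \eqref{eq:pp} with $f_0u$ as a component of $f$. Then $u$ maps $Z=\ker f$ into $Z_0=\ker f_0$.

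The index is the product of the indices on the three layers of \eqref{eq:filtration}. By Lemma~\ref{lem:layers},
\begin{equation}\label{eq:product}
[\phi(N):\psi(N)]=[\mu G:u(\mu H)]\cdot[\phi(M):\psi(M)]\cdot[Z_0(N):u(Z(N))+Z_0(B)].
\end{equation}
If the middle factor is infinite, so is the left side. Suppose that it is finite, and let $M^*$ be a saturated elementary extension of $(M,v)$. For $M^*$ the left side of \eqref{eq:product} equals the middle factor, so both outer factors are $1$. By Theorem~\ref{thm:independent} they are also $1$ for $N$. Hence all models, and $K$ in particular, have the same invariants.

Now let $x\in G(K)$ lie in $\psi(N)$, for some $\psi$ as in \eqref{eq:pp}. By Lemma~\ref{lem:layers}(2), $x=\st x\in\psi(M)$. The witnesses $y$ form a nonempty open set of $M$-points of the $K$-scheme $u^{-1}(x)$. By Fact~\ref{fact:dense}, $x\in\psi(K)$. We conclude by Fact~\ref{fact:BM}.
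\end{proof}

\begin{theorem}\label{thm:universal}
In $\cM$, every p.p.\ formula of $L_0$ is equivalent to a universal formula of $L_0(K)$.
\end{theorem}

\begin{proof}
Call a pair $\Psi\subseteq\Phi$ of p.p.\ definable subgroups \emph{separated} if $\Phi\setminus\Psi$ is existentially definable in $L_0(K)$. We must show that every pair $\Psi\subseteq G(M)$ is separated. We use four rules.
\begin{enumerate}
\item[(i)] A pair of finite index is separated. Indeed, by Proposition~\ref{prop:L0} the cosets are represented by $K$-points.
\item[(ii)] If $\Psi\subseteq\Psi'$ and $\Psi'\subseteq\Phi$ are separated, so is $\Psi\subseteq\Phi$.
\item[(iii)] If a homomorphism $u$ induces an isomorphism $\Phi'/\Psi'\to\Phi/\Psi$, then one pair is separated if and only if the other is. Indeed, $\Phi\setminus\Psi=u(\Phi'\setminus\Psi')+\Psi$ and $\Phi'\setminus\Psi'=\Phi'\cap u^{-1}(\Phi\setminus\Psi)$.
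\item[(iv)] The pair $\Psi\subseteq G(M)$ is separated if $\Psi$ is compact and open, or if $\Psi=D(M)$ for an algebraic subgroup $D$. In both cases $\Psi$ is definable without quantifiers.
\end{enumerate}

\emph{Step 1: $G=\Gm$ and $\Psi$ is open.} If $v(\Psi)=0$, then $\Psi$ is compact. Otherwise it has finite index.

\emph{Step 2: $G=\Ga$ and $\Psi$ is open.} Let $\Psi$ be defined by \eqref{eq:pp}, and take $c\colon\Ga^s\to\Ga$ from Lemma~\ref{lem:Ga} for the restriction of $u$ to $\ker f$. Let $N$ be a saturated elementary extension of $M$. By Lemma~\ref{lem:layers}(3),
\[
N=\psi(N)+c(N^s)+B,\qquad c^{-1}(\psi(N)+B)=B^s .
\]
Recall that $B=\bigcup_mX^{-m}\cO_N$. By saturation and elementarity there is $m$ such that $\Psi'=\Psi+X^{-m}\cO_M$ satisfies $M=\Psi'+c(M^s)$. In the same way, $c^{-1}(\Psi')$ is bounded in $M^s$. Being an open subgroup, it is compact. So $\Psi'\subseteq M$ is separated by (iii) and (iv). Since $\Psi$ is open, it has finite index in $\Psi'$, and we apply (i) and (ii).

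\emph{Step 3: $G$ is arbitrary and $\Psi$ is open.} Choose a filtration $0=G_0\subset\dots\subset G_k=G_s$ with quotients $\Ga$ or $\Gm$, and put $\Phi_i=\Psi+G_i(M)$. By Fact~\ref{fact:groups}(3), the image $\Psi_i$ of $\Psi\cap G_i(M)$ in $(G_i/G_{i-1})(M)$ is open, and we have isomorphisms
\[
\Phi_i/\Phi_{i-1}\ \longleftarrow\ G_i(M)/(G_i(M)\cap\Phi_{i-1})\ \longrightarrow\ (G_i/G_{i-1})(M)/\Psi_i .
\]
So $\Phi_{i-1}\subseteq\Phi_i$ is separated by (iii) and Steps 1 and 2. The image of $\Phi_k$ in the compact group $(G/G_s)(M)$ is open, so $\Phi_k$ has finite index in $G(M)$. We apply (i) and (ii).

\emph{Step 4: the general case.} Let $\Psi$ be defined by \eqref{eq:pp}, where we may take $H$ smooth. Take $H'$, $u'$ and $D$ from Theorem~\ref{thm:near0}. The image $\Psi'$ of $f^{-1}(C)$ in $H'(M)$ is open, since $H\to H'$ is smooth. We have
\[
\Psi=u'(\Psi')\subseteq u'(H'(M))=b(D(M))\subseteq b(G_{[n]}(M))=G(M),
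\]
and $u'$ and $b$ are injective on $M$-points. The first pair is separated by Step 3 and (iii), and the second by (iv) and (iii). We finish by (ii).
\end{proof}

It remains to add the order of $\Gamma$. The argument is in the spirit of the quantifier elimination for short exact sequences in \cite{ACGZ}.

\begin{theorem}\label{thm:main}
For every model $N$ of $T$ we have $\cK\preceq\cN$ in the language $L$. The theory of $\cM$ is model complete, and $\cK$ is its prime model.
\end{theorem}

\begin{proof}
Call a formula \emph{special} if it is a finite disjunction of formulas
\begin{equation}\label{eq:special}
\exists\bar\gamma\,\bigl(\alpha(\bar x,\bar\gamma)\wedge\chi(\bar\gamma)\bigr),
\end{equation}
where $\bar\gamma$ has sort $\Gamma^n$, $\alpha$ is an $L_0(K)$-formula and $\chi$ is a formula of ordered groups. We claim that every $L$-formula is equivalent to a special one, simultaneously in all $\cN$. This is clear for atomic formulas, and it is preserved by $\wedge$, $\vee$ and $\exists$. So we only have to negate \eqref{eq:special}.

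Treat the constants in $\alpha$ as further variables in $\bar x$. By Fact~\ref{fact:BM} and Proposition~\ref{prop:L0}, we may assume that $\alpha$ is a Boolean combination of p.p.\ formulas $\phi_1,\dots,\phi_k$. In $\cM$ the formula $\phi_j(0,\bar\gamma)$ defines a subgroup of $\Z^n$, hence the image $\Lambda_j$ of an integer matrix. This is expressed by an $L_0$-sentence, so the same matrix works in every $\cN$. Consequently, once $\phi_j(\bar x,\bar\delta_j)$ holds, $\phi_j(\bar x,\bar\gamma)$ is equivalent to $\bar\gamma-\bar\delta_j\in\Lambda_j$.

For $J\subseteq\{1,\dots,k\}$, let $\alpha_J$ arise from $\alpha$ by replacing $\phi_j$ with this last condition if $j\in J$, and with a false formula if $j\notin J$. The negation of \eqref{eq:special} is equivalent to
\[
\bigvee_J\ \exists(\bar\delta_j)_{j\in J}\Bigl(\bigwedge_{j\in J}\phi_j(\bar x,\bar\delta_j)\wedge\bigwedge_{j\notin J}\neg\exists\bar\gamma\,\phi_j(\bar x,\bar\gamma)\wedge\neg\exists\bar\gamma\,(\alpha_J\wedge\chi)\Bigr).
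\]
This formula is special, which proves the claim.

Special formulas pass from $\cK$ to $\cN$, by Proposition~\ref{prop:L0} and because $\Z\preceq vN$ as ordered groups. Applying this to a formula and to its negation gives $\cK\preceq\cN$.

In $\cM$, every $L_0(K)$-formula is equivalent to an existential one by Fact~\ref{fact:BM} and Theorem~\ref{thm:universal}. The same holds for formulas of ordered groups, because $(\Z,+,<,1)$ is model complete and $1=v(X)$. So every $L$-formula is equivalent to an existential one, which is model completeness. Finally, $\cK\equiv\cM$ and every element of $\cK$ is the value of a closed term. Hence $\cK$ embeds elementarily in every model of this theory.
\end{proof}

\subsection*{Decidability of $\cM$}
Let $K$ be the henselization of $\F_q(X)$. Its elements are given by polynomials over $\F_q(X)$ together with approximate simple roots, and its operations and valuation are computable. A group is given by finitely many affine charts, with gluing maps and formulas for the group law. Homomorphisms are given by formulas in the charts, and compact open sets by finitely many polydiscs. Thus an $L$-sentence is a finite object.

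\begin{theorem}\label{thm:decidable}
If $K$ is the henselization of $\F_q(X)$, then the theory of $\cM$ is decidable.
\end{theorem}

\begin{proof}
From an $L$-sentence $\sigma$ we can compute a sentence $\sigma^*$ about valued fields, with constants from $K$, such that $\cN\models\sigma$ if and only if $N\models\sigma^*$, for every model $N$ of $T$. By Theorem~\ref{thm:main} the truth value of $\sigma^*$ is the same in all these models. So $T$ proves exactly one of $\sigma^*$ and $\neg\sigma^*$. Since $T$ is recursively enumerable, a search through all proofs finds which one.
\end{proof}

\subsection*{Non-commutative groups}
Let $G$ now be a smooth connected algebraic group over $K$ of dimension $d$, not assumed commutative. Its group of $n$-jets at the identity is the algebraic group $J_n$ with
\[
J_n(A)=\ker\bigl(G(A[\varepsilon]/(\varepsilon^{n+1}))\to G(A)\bigr).
\]
It is a subgroup of a Weil restriction of $G$. In \'etale coordinates at the identity, a point of $J_n$ has the form $\varepsilon a_1+\dots+\varepsilon^na_n$ with $a_i\in A^d$. For $n\ge1$ there are homomorphisms $\pi\colon J_n\to\Ga^d$, sending such a point to $a_1$, and $\iota\colon\Ga^d\to J_n$, sending $a$ to $\varepsilon^na$. The first is surjective on points, and the second is injective with central image.

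\begin{prop}\label{prop:noncomm}
If $G$ is not commutative, then for some $n$ the multiplication of $M$ is definable in the expansion of $\cM$ by the group $J_n(M)$ and the maps $\pi$ and $\iota$.
\end{prop}

\begin{proof}
The commutator map is not constant, and $G\times G$ is integral. So the commutator is given at the identity by a nonzero tuple of power series. Let $\kappa$ be its nonzero homogeneous part of lowest degree, and let $n$ be this degree. In $J_n$ we have
\[
[x,y]=\iota\bigl(\kappa(\pi x,\pi y)\bigr).
\]
Thus $\kappa$ is definable in the expansion. It is additive in each argument, because the commutators in $J_n$ are central.

Restricting a suitable component of $\kappa$ to a suitable pair of coordinate axes, we get a nonzero definable polynomial
\[
\beta(x,y)=\sum_{p^i+p^j=n}a_{ij}x^{p^i}y^{p^j},\qquad a_{ij}\in K .
\]
The functions $t\mapsto t^{p^i}$ are linearly independent on $K$. So some $K$-linear combination of the $\beta(tx,y)$ with $t\in K$ is a single monomial $x^{p^i}y^{p^j}$. Finally, write $x=\sum_{k<p^i}X^kx_k^{p^i}$ and $y=\sum_{l<p^j}X^ly_l^{p^j}$. The $x_k$ and $y_l$ are definable functions of $x$ and $y$ in $\cM$, and
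\[
xy=\sum_{k,l}X^{k+l}x_k^{p^i}y_l^{p^j}.\qedhere
\]
\end{proof}

Conversely, when $K$ is the henselization of $\F_q(X)$, this expansion is effectively interpretable in the field $M$ with a constant for $X$. The two decision problems are then equivalent.

\end{document}
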